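\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Polynomial tau-functions of twisted KP hierarchies]{Polynomial tau-functions of the symplectic UC, orthogonal UC and rationally twisted KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hierarchies obtained by twisting finitely many copies of the KP and BKP hierarchies with a rational kernel. They include the symplectic KP (SKP), orthogonal KP (OKP), universal character (UC), B-type UC (BUC), symplectic UC (SUC) and orthogonal UC (OUC) hierarchies. For every kernel, all polynomial tau-functions are zero modes of one family of generating functions. The main result determines the kernels for which these zero modes have a determinant or Pfaffian form. If the kernel is built from the Vandermonde, Cauchy and Schur kernels by rational substitutions, one product of determinants and Pfaffians suffices. For every other kernel, exponentially many determinants or Pfaffians of this kind are needed, and evaluating the tau-functions is as hard as evaluating the permanent. The SUC and OUC hierarchies are of the second type, which answers a question of Li and Yan in the negative. All their polynomial tau-functions are written as explicit sums of determinants.

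\textbf{Keywords}: polynomial tau-functions; symplectic/orthogonal universal characters; generating functions; Pfaffians; lower bounds\\
\textbf{Mathematics Subject Classifications (2020)}: 37K10, 17B69, 05E05, 68Q17
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schur functions solve the KP hierarchy \cite{Sato}, and Schur $Q$-functions solve the BKP hierarchy \cite{DJKM,You}. Other families of symmetric functions have hierarchies of their own. Tsuda \cite{Tsuda} attached the UC hierarchy to Koike's universal characters \cite{Koike}, and Ogawa \cite{Ogawa} found its B-type analogue. The vertex operators for symplectic and orthogonal Schur functions \cite{Baker,JN} lead to the SKP and OKP hierarchies. Combining the two constructions gives the SUC and OUC hierarchies \cite{HW,SWC,LWY}.

Kac and van de Leur \cite{KL1,KL2,KL3} described the polynomial tau-functions of the KP, BKP and CKP hierarchies by determinants and Pfaffians. Kac, Rozhkovskaya and van de Leur \cite{KRL} obtained the KP and BKP formulas as zero modes of generating functions, and C.~Z.~Li \cite{Li} treated the UC and multi-component UC hierarchies. The work closest to ours is that of D.~H.~Li and Yan \cite{LY}. They constructed determinantal polynomial tau-functions of the SKP and OKP hierarchies and gave a Pfaffian formula for the BUC hierarchy. They left open whether the SUC and OUC hierarchies admit a determinant formula, and attributed the difficulty to the presentation of the quantum fields.

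We settle this question by finding the exact range of such formulas. To any rational kernel $K$ we attach a hierarchy; the SKP, OKP, UC, BUC, SUC and OUC hierarchies are special cases. Its polynomial tau-functions are precisely the nonzero zero modes $T(A_1,\dots,A_N)$, where the $A_i$ are Laurent polynomials (Theorem \ref{thm:all}). A condition on the zeros and poles of $K$ then separates two cases. If it holds, $T$ is an explicit product of determinants and Pfaffians (Theorem \ref{thm:free}). This contains determinant and Pfaffian formulas for the hierarchies of \cite{LY} and for infinitely many others. If it fails, a sum of determinants or Pfaffians, each $A_i$ entering a bounded number of rows and columns, needs exponentially many terms to equal $T$. This bound is unconditional. Moreover, no formula of polynomial size and of any shape exists unless $\mathrm{VP}=\mathrm{VNP}$ (Theorem \ref{thm:hard}). The SUC and OUC hierarchies violate the condition, and for them we give a formula with exponentially many determinants (Theorem \ref{thm:SUC}).

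Several tools are borrowed. Conjugation to the untwisted hierarchy is familiar for classical characters \cite{SZ}, and the factorization of solutions follows the pattern of \cite{Tsuda,Ogawa}; Theorem \ref{thm:all} is a short consequence of these ideas and of \cite{KRL}. The lower bound uses the rank method of Nisan and Wigderson \cite{NW}, with sets of unequal sizes as in \cite{LST}. The auxiliary polynomial (\ref{Z}) is a mixed discriminant, whose hardness was studied by Gurvits \cite{Gurvits}. Alternatives of the form ``Pfaffian or hard'' are known for planar counting problems \cite{CLX}. To our knowledge, the classification of kernels and its consequences for tau-functions are new.

Section 2 fixes notation and recalls the results that we use. Section 3 introduces the twisted hierarchies and finds their polynomial tau-functions. Sections 4 and 5 treat the two classes of kernels. Section 6 deals with the SUC and OUC hierarchies, and Section 7 lists some remaining questions.

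\section{Preliminaries on quantum fields and Pfaffians}
This section collects the facts on the untwisted hierarchies that are needed later.

Fix components $a=1,\dots,n$, each declared \emph{charged} or \emph{neutral}. Put $\mathbb N_a=\{1,2,3,\dots\}$, $\varepsilon_a=1$ in the first case, and $\mathbb N_a=\{1,3,5,\dots\}$, $\varepsilon_a=2$ in the second. Let $\mathcal B=\C[t^a_k: 1\le a\le n,\ k\in\mathbb N_a]$ and $\partial^a_k=\partial/\partial t^a_k$. In terms of power sums, $t^a_k=\varepsilon_ap_k/k$. Set
\begin{equation}
H_a(u)=\exp\Big(\sum_{k\in\mathbb N_a}t^a_ku^k\Big),\qquad
Y^\pm_a(u)=H_a(u)^{\pm1}\exp\Big(\mp\varepsilon_a\sum_{k\in\mathbb N_a}\frac{u^{-k}}{k}\partial^a_k\Big).
\end{equation}
Write $[u^k]$ for the coefficient of $u^k$. The KP hierarchy in a charged component is $[u^{-1}]\,Y_a^+(u)\tau\otimes Y_a^-(u)\tau=0$. The BKP hierarchy in a neutral component is $[u^0]\,Y_a^+(u)\tau\otimes Y_a^-(u)\tau=\tau\otimes\tau$.

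Rational functions of $u_1,\dots,u_N$ are expanded in $\C((u_1))\cdots((u_N))$, that is, for $1\gg|u_1|\gg\dots\gg|u_N|$. The zero mode $\CT$ is the coefficient of $u_1^0\cdots u_N^0$. It is multiplicative on products of series in disjoint sets of variables. Put
\begin{equation}
\phi^0_{ab}(u,v)=\begin{cases}u-v,&a=b\text{ charged},\\ (u-v)/(u+v),&a=b\text{ neutral},\\ 1,&a\ne b.\end{cases}
\end{equation}

\begin{proposition}[{\cite[Theorem 3.1 and Section 4]{KRL}}]\label{prop:KRL}
The polynomial tau-functions of the KP or BKP hierarchy in the component $a$ are exactly the nonzero polynomials
\[
\CT\prod_{i<j}\phi^0_{aa}(u_i,u_j)\prod_{i=1}^NA_i(u_i)H_a(u_i),\qquad N\ge1,\quad A_i\in\C[u,u^{-1}].
\]
\end{proposition}

\begin{proposition}[cf.\ \cite{BF} and {\cite[III.8]{Mac}}]\label{prop:CS}
Let $x_i$, $i\in I$, be variables indexed by a finite ordered set.
\begin{itemize}
\item[1)] If $I=I^+\sqcup I^-$, $k=|I^+|-|I^-|\ge0$ and $\chi_i=\pm1$ for $i\in I^\pm$, then
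\[
\prod_{i<j}(x_i-x_j)^{\chi_i\chi_j}=\pm\det\Big[(x_i^l)_{0\le l<k}\ \Big|\ \Big(\frac1{x_i-x_j}\Big)_{j\in I^-}\Big]_{i\in I^+}.
\]
\item[2)] One has $\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}=\Pf\big[\frac{x_i-x_j}{x_i+x_j}\big]_{i,j\in I}$. For odd $|I|$ the matrix is bordered skew-symmetrically by a last column of ones.
\end{itemize}
\end{proposition}

\section{Polynomial tau-functions of the twisted hierarchies}
We define a hierarchy for each rational kernel, identify the known cases, and determine all polynomial solutions.

\subsection{Quantum fields presentation of the twisted hierarchies}
A \emph{kernel} is a family $K=(K_{ab}(u,v))_{1\le a,b\le n}$ of rational functions, regular at $(0,0)$, such that $K_{ab}(u,v)=K_{ba}(v,u)$ and $K_{ab}(0,v)=1$. For neutral $a$ we also require $K_{ab}(-u,v)K_{ab}(u,v)=1$. Then
\[
\log K_{ab}(u,v)=\sum_{k\in\mathbb N_a,\ l\in\mathbb N_b}c^{ab}_{kl}u^kv^l,\qquad c^{ab}_{kl}=c^{ba}_{lk}.
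\]
Introduce the quantum fields
\begin{equation}
X_a^\pm(u)=Y_a^\pm(u)\,e^{\pm D_a(u)},\qquad D_a(u)=\sum_{b,k,l}c^{ab}_{kl}u^k\partial^b_l .
\end{equation}
They map $\mathcal B$ to $\mathcal B((u))$.

\begin{definition}
The $K$-hierarchy is the system
\begin{equation}\label{bil}
\begin{aligned}
[u^{-1}]\,K_{aa}(u,u)\,X_a^+(u)\tau\otimes X_a^-(u)\tau&=0&&(a\text{ charged}),\\
[u^{0}]\,K_{aa}(u,u)\,X_a^+(u)\tau\otimes X_a^-(u)\tau&=\tau\otimes\tau&&(a\text{ neutral}).
\end{aligned}
\end{equation}
Its nonzero solutions in $\mathcal B$ are called polynomial tau-functions.
\end{definition}

Since $\log(1-uv)=-\sum_k u^kv^k/k$, the known hierarchies correspond to the following kernels.
\begin{center}
\begin{tabular}{llcc}
hierarchy&components&$K_{aa}$&$K_{12}$\\ \hline
SKP, OKP&one charged&$1-uv$&\\
UC&two charged&$1$&$1-uv$\\
BUC&two neutral&$1$&$(1-uv)/(1+uv)$\\
SUC, OUC&two charged&$1-uv$&$1-uv$
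\end{tabular}
\end{center}

\begin{remark}\label{rem:SUC}
In the last line, with $x=t^1$ and $y=t^2$,
\[
X_1^\pm(u)=\exp\Big(\pm\sum_k\big(x_k-\tfrac1k\partial_{y_k}\big)u^k\Big)\exp\Big(\mp\sum_k\frac{u^k+u^{-k}}k\partial_{x_k}\Big),
\]
and $X_2^\pm$ is obtained by exchanging $x$ and $y$. These are the SKP fields after Tsuda's substitution $x_k\mapsto x_k-\frac1k\partial_{y_k}$, and we take them as the definition of the SUC and OUC hierarchies. The symplectic convention attaches the factor $K_{aa}(u,u)=1-u^2$ to $X_a^-$, and the orthogonal convention attaches it to $X_a^+$. The equations (\ref{bil}) are the same in both cases.
\end{remark}

The operator $\mathcal G=\exp\big(\frac12\sum c^{ab}_{kl}\partial^a_k\partial^b_l\big)$ is invertible on $\mathcal B$, because its exponent is locally nilpotent.

\begin{lemma}\label{lem:gauge}
The polynomial tau-functions of the $K$-hierarchy are exactly the polynomials $\mathcal G\big(\prod_a\tau_a(t^a)\big)$, where $\tau_a$ is a polynomial KP or BKP tau-function according as $a$ is charged or neutral.
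\end{lemma}

\begin{proof}
We have $\mathcal Gt^a_k\mathcal G^{-1}=t^a_k+\sum_{b,l}c^{ab}_{kl}\partial^b_l$ and $[D_a(u),\log H_a(u)]=\log K_{aa}(u,u)$. Hence
\[
\mathcal GY_a^\pm(u)\mathcal G^{-1}=K_{aa}(u,u)^{1/2}X_a^\pm(u),
\]
and it suffices to treat $K=1$. In that case the products $\prod_a\tau_a$ are clearly solutions.

Conversely, let $\tau$ be a solution. Fix $a$ and expand $\tau$ in monomials of the other sets of times. Let $g(t^a)$ and $h(t^a)$ be two nonzero coefficients. Then (\ref{bil}) holds with $g\otimes h=g(t)h(t')$ in place of $\tau\otimes\tau$. Put $[z]=(\varepsilon_az^k/k)_{k\in\mathbb N_a}$ and substitute $t'=t-[w]$. The expression $Y_a^+(u)g\otimes Y_a^-(u)h$ becomes $F(u^{-1})$ times $\frac1{1-wu}$ in the charged case, or times $\frac{1+wu}{1-wu}$ in the neutral case, where
\[
F(z)=g(t-[z])\,h(t-[w]+[z])
\]
is a polynomial in $z$. The two equations (\ref{bil}) read $(F(w)-F(0))/w=0$ and $2F(w)-F(0)=F(0)$. Thus $F(w)=F(0)$, which says that $g/h$ is invariant under translation by $[w]$.

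Only finitely many times occur in $g/h$. The translations of these times that preserve $g/h$ form a Zariski closed subgroup, hence a linear subspace, and the vectors $[w]$ span the whole space. So $g/h$ is constant. Therefore $\tau$ is a KP or BKP tau-function in $t^a$ times a polynomial in the other times. This holds for each $a$.
\end{proof}

\subsection{Generating functions and the polynomial tau-functions}
Put $\phi_{ab}=\phi^0_{ab}K_{ab}$. For a sequence $\ba=(a_1,\dots,a_N)$ of components define
\begin{equation}\label{T}
\Phi_\ba=\prod_{i<j}\phi_{a_ia_j}(u_i,u_j),\qquad
T_\ba(A_1,\dots,A_N)=\CT\ \Phi_\ba\prod_{i=1}^NA_i(u_i)H_{a_i}(u_i).
\end{equation}
The rational function $\Phi_\ba$ is skew-symmetric in the variables of each component. Rearranging $\ba$ together with the variables changes at most its sign. It is regular at the origin in the coordinates
\begin{equation}\label{w}
w_1=u_1,\qquad w_j=u_j/u_{j-1}\quad(2\le j\le N),
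\end{equation}
and its expansion is its Taylor series in these coordinates.

\begin{theorem}\label{thm:all}
The polynomial tau-functions of the $K$-hierarchy are exactly the nonzero polynomials $T_\ba(A_1,\dots,A_N)$, where $\ba$ is arbitrary and the $A_i$ are Laurent polynomials.
\end{theorem}

\begin{proof}
Let $T^0_\ba$ be (\ref{T}) for $K=1$. It factors over the components, so by Proposition \ref{prop:KRL} and Lemma \ref{lem:gauge} the polynomial tau-functions are the nonzero polynomials $\mathcal GT^0_\ba(A_1,\dots,A_N)$.

On $\prod_iH_{a_i}(u_i)$ the operator $\partial^a_k$ acts as multiplication by $\sum_{i:a_i=a}u_i^k$. Hence $\mathcal G$ acts as multiplication by $\prod_{i<j}K_{a_ia_j}(u_i,u_j)\prod_i\rho_i(u_i)$, where $\rho_i(u)=K_{a_ia_i}(u,u)^{1/2}$ is an invertible power series. This gives
\[
\mathcal GT^0_\ba(A_1,\dots,A_N)=T_\ba(\rho_1A_1,\dots,\rho_NA_N)\qquad\text{for }A_i\in\C((u)).
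\]
Every monomial of $\Phi_\ba\prod_iH_{a_i}(u_i)$ has nonnegative total degree in the $u_i$. So on either side the arguments can be truncated to Laurent polynomials without changing the value.
\end{proof}

In particular the SKP and OKP determinants of \cite{LY} exhaust the polynomial tau-functions of those hierarchies.

\section{Determinant and Pfaffian forms for free kernels}
We single out a class of kernels, characterize it by zeros and poles, and compute its tau-functions.

\subsection{Free kernels and their divisors}
Write $\phi\simeq\psi$ if $\phi/\psi=g(u)h(v)$ with nonzero rational functions $g$ and $h$.

\begin{definition}\label{def:free}
The kernel $K$ is \emph{free} if there are nonconstant rational functions $f_a$ and a partition of the components into blocks with the following properties. For $a,b$ in different blocks, $\phi_{ab}\simeq1$. Each block is of one of two types:
\begin{itemize}
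\item[(D)] $\phi_{ab}\simeq(f_a(u)-f_b(v))^{\chi_a\chi_b}$ for all $a,b$ in the block, with some signs $\chi_a=\pm1$;
\item[(P)] $\phi_{ab}\simeq(f_a(u)-f_b(v))/(f_a(u)+f_b(v))$ for all $a,b$ in the block.
\end{itemize}
\end{definition}

Let $\K$ be an algebraic closure of $\C(\xi)$, and let $\Pi=\{1,\dots,n\}\times(\K\setminus\C)$. For $\pi=(a,\alpha)$ and $\pi'=(b,\beta)$ in $\Pi$ there is an irreducible $P\in\C[u,v]$, unique up to a scalar, with $P(\alpha,\beta)=0$. It involves both variables. Let $m(\pi,\pi')\in\mathbb Z$ be the exponent of $P$ in $\phi_{ab}$. Equivalently, it is the order of $\phi_{ab}(\alpha,v)$ at $v=\beta$.

The function $m$ is symmetric, and each $\pi$ has only finitely many $\pi'$ with $m(\pi,\pi')\ne0$. Also $m(\pi,\pi)=1$, because $K_{aa}$ is regular and nonzero at the origin. Finally, $m$ determines each $\phi_{ab}$ up to $\simeq$.

\begin{proposition}\label{prop:crit}
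The kernel $K$ is free if and only if, for all $\pi_1,\pi_2,\pi_3\in\Pi$,
\begin{equation}\label{W}
m(\pi_1,\pi_2)\,m(\pi_1,\pi_3)\ne0\quad\Longrightarrow\quad m(\pi_2,\pi_3)=m(\pi_1,\pi_2)\,m(\pi_1,\pi_3).
\end{equation}
\end{proposition}

\begin{proof}
In a block of type (D), $m=\chi_a\chi_b$ if $f_a(\alpha)=f_b(\beta)$. In a block of type (P), $m=\pm1$ if $f_a(\alpha)=\pm f_b(\beta)$. In all other cases $m=0$. So free kernels satisfy (\ref{W}).

Assume (\ref{W}). Taking $\pi_2=\pi_3$ shows that $m$ takes only the values $0,\pm1$. The relation $m=1$ is an equivalence relation with finite classes. For a class $E$, the set $E'=\{\pi':m(\pi,\pi')=-1\}$ does not depend on $\pi\in E$. It is either empty or a class with $E''=E$.

The group $G=\operatorname{Aut}(\K/\C)$ preserves $m$ and is transitive on $\K\setminus\C$. Let $\Gamma(E)$ be the set of components occurring in $E$. If $\Gamma(E_1)$ meets $\Gamma(E_2)$, then $E_2=gE_1$ for some $g\in G$. Hence the sets $\Gamma(E)$ partition the components.

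Let $F_E\subset\K$ be the field generated over $\C$ by the coefficients of the polynomials $\prod_{\beta:(b,\beta)\in E}(v-\beta)$, $b\in\Gamma(E)$. An element $g\in G$ fixes $F_E$ pointwise if and only if $gE=E$. If $(b,\beta)\in E$, every $g$ fixing $\beta$ stabilizes $E$, so $F_E\subset\C(\beta)$ by Galois theory. Also $F_E\ne\C$, since $\beta$ is algebraic over $F_E$. By L\"uroth's theorem, $F_E=\C(h)$ for some $h$. For each $b\in\Gamma(E)$ choose $(b,\beta)\in E$ and write $h=f_b(\beta)$. For $g\in G$,
\[
(b,g\beta)\in E\iff gE=E\iff gh=h\iff f_b(g\beta)=h .
\]
Thus $E=\{(b,\beta):b\in\Gamma(E),\ f_b(\beta)=h\}$. Applying $G$, we see that for $a,b\in\Gamma(E)$ we have $m=1$ exactly when $f_a(\alpha)=f_b(\beta)$.

If $E'$ is empty, then $\Gamma(E)$ is a block of type (D) with equal signs. Otherwise $E$ and $E'$ have the same stabilizer, so $F_{E'}=F_E$, and there are two cases.
\begin{itemize}
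\item[(i)] $\Gamma(E')\ne\Gamma(E)$. Use the same $h$ to define $f_b$ for $b\in\Gamma(E')$. For $a\in\Gamma(E)$ and $b\in\Gamma(E')$, we get $m=-1$ exactly when $f_a(\alpha)=f_b(\beta)$. So $\Gamma(E)\cup\Gamma(E')$ is a block of type (D), with opposite signs on its two parts.
\item[(ii)] $\Gamma(E')=\Gamma(E)$. Then $E'=gE$ and $gE'=E$ for some $g$, which acts on $\C(h)$ as an automorphism of order two. A M\"obius involution is conjugate to $h\mapsto-h$, so we may choose $h$ with $gh=-h$. Then $m=-1$ exactly when $f_a(\alpha)=-f_b(\beta)$, and $\Gamma(E)$ is a block of type (P).
\end{itemize}
Between different blocks $m=0$. Since $m$ determines $\phi_{ab}$ up to $\simeq$, the kernel is free.
\end{proof}

\begin{corollary}\label{cor:matrix}
Let all components be charged and $K_{ab}=(1-uv)^{m_{ab}}$, with a symmetric integer matrix $(m_{ab})$. Then $K$ is free if and only if each row of this matrix is zero or has a single nonzero entry, equal to $\pm1$.
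\end{corollary}

\begin{proof}
For $\pi=(a,\alpha)$, the only $\pi'\ne\pi$ that can have $m(\pi,\pi')\ne0$ are $\pi'=(b,1/\alpha)$, with $m=m_{ab}$. Moreover $m((b,1/\alpha),(c,1/\alpha))=\delta_{bc}$. So (\ref{W}) says that $m_{ab}m_{ac}\ne0$ implies $m_{ab}m_{ac}=\delta_{bc}$.
\end{proof}

\subsection{Determinant and Pfaffian forms of the polynomial tau-functions}
Let $K$ be free and fix $\ba$. Put $x_i=f_{a_i}(u_i)$, and for each block let $I$ be the set of positions $i$ with $a_i$ in that block. By Definition \ref{def:free}, $\Phi_\ba$ is the product over blocks of the left-hand sides in Proposition \ref{prop:CS}, times $\prod_ig_i(u_i)$ for certain rational functions $g_i$. In a block of type (D) we may assume $|I^+|\ge|I^-|$, after changing all its signs if necessary. Set $F_i=g_i(u_i)A_i(u_i)H_{a_i}(u_i)$.

\begin{theorem}\label{thm:free}
For a free kernel, $T_\ba(A_1,\dots,A_N)$ equals, up to a sign independent of the $A_i$, the product of the following factors.
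\begin{itemize}
\item[1)] For each block of type (D), with $k=|I^+|-|I^-|$,
\[
\det\Big[\big(\CT F_ix_i^l\big)_{0\le l<k}\ \Big|\ \Big(\CT\frac{F_iF_j}{x_i-x_j}\Big)_{j\in I^-}\Big]_{i\in I^+}.
\]
\item[2)] For each block of type (P),
\[
\Pf\Big[\CT\ \frac{x_i-x_j}{x_i+x_j}F_iF_j\Big]_{i,j\in I},
\]
with zero diagonal, bordered by the column $(\CT F_i)_{i\in I}$ when $|I|$ is odd.
\end{itemize}
Every polynomial tau-function of the $K$-hierarchy has this form.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:CS} to each block, and multiply the row or column belonging to $i$ by $F_i$. Each term of the resulting determinants and Pfaffians is a product of series in disjoint sets of variables. Hence $\CT$ can be taken entry by entry. The last assertion is Theorem \ref{thm:all}.
\end{proof}

\begin{remark}
The SKP and OKP hierarchies have type (D) with $f=u+u^{-1}$. The UC and BUC hierarchies have types (D) and (P), respectively, with $f_1=u$, $f_2=u^{-1}$ and equal signs. For one charged component and any rational $\psi$ regular at $0$, the kernel
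\[
K=1-uv\,\frac{\psi(u)-\psi(v)}{u-v}
\]
has type (D) with $f=u^{-1}+\psi(u)$. The kernel $(1-uv)^{-1}$ has type (P) with $f=(1+u)/(1-u)$.
\end{remark}

\section{Polynomial tau-functions for non-free kernels}
We now show that Theorem \ref{thm:free} extends to no other kernel, even if many terms are allowed. Any polynomial is a determinant of order one, so we must first say which formulas are meant.

\begin{definition}\label{def:form}
A \emph{Pfaffian form} of $T_\ba$ of width $d$ with $R$ terms is an identity
\[
T_\ba(A_1,\dots,A_N)\big|_{t=0}=\sum_{\rho=1}^R\Pf P^{(\rho)}(A_1,\dots,A_N)
\]
for Laurent polynomials $A_i$, in which each skew-symmetric matrix $P^{(\rho)}$ has the following structure. Each of its indices is attached to at most one of the positions $1,\dots,N$, and at most $d$ indices are attached to any position. The $(\alpha,\beta)$ entry is an arbitrary function of those $A_i$ to which $\alpha$ or $\beta$ is attached. The number of unattached indices is not restricted, and the matrices may depend on a prescribed bound for the exponents in the $A_i$.
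\end{definition}

Determinants are included, since $\det Q=\pm\Pf\left(\begin{smallmatrix}0&Q\\-Q^T&0\end{smallmatrix}\right)$. Products are included by taking block diagonal matrices. Theorem \ref{thm:free} gives forms of width $1$ with one term, and the determinants and Pfaffians of \cite{LY} are of this kind. Since the entries are arbitrary functions, the notion does not depend on how each $A_i$ is parametrized, for instance by shifts of the times.

\subsection{A degeneration of the generating functions}
By a \emph{measure} we mean a finite sum $L=\sum_z\lambda_z\delta_z$ with points $z\in\C^*$ and weights $\lambda_z\in\C$. We define $\Phi_\ba(L_1,\dots,L_N)$ by multilinearity from the values $\Phi_\ba(z_1,\dots,z_N)$. It is always understood that, for $i<j$, the denominator of $\phi_{a_ia_j}$ does not vanish at a point of $L_i$ and a point of $L_j$.

\begin{lemma}\label{lem:triple}
If $K$ is not free, there are $\pi_1,\pi_2,\pi_3\in\Pi$ and signs $\sigma_1=1,\sigma_2,\sigma_3$ such that the integers $\mu_{pq}=\sigma_p\sigma_q\,m(\pi_p,\pi_q)$ satisfy
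\begin{equation}\label{mu}
\mu_{12}<0,\qquad\mu_{13}<0,\qquad\mu_{23}<\min(|\mu_{12}|,|\mu_{13}|).
\end{equation}
\end{lemma}

\begin{proof}
If $|m(\pi,\pi')|\ge2$ for some pair, take the triple $(\pi,\pi',\pi')$. Otherwise take a triple violating (\ref{W}). Choose the signs so that $\mu_{12},\mu_{13}<0$. In the first case $\mu_{23}=1<|\mu_{12}|=|\mu_{13}|$. In the second case $\mu_{12}=\mu_{13}=-1$ and $\mu_{23}\in\{0,-1\}$.
\end{proof}

Let $C=\{1,\dots,|C|\}$ be divided into consecutive nonempty intervals $C_1,\dots,C_\nu$. Let $V^{(2)},V^{(3)}$ be matrices of rank $\nu$, with $\nu$ rows and with columns indexed by $C$. A subscript $I\subset C$ selects columns. For variables $y=(y_c)_{c\in C}$ put
\begin{equation}\label{Z}
Z(y)=\sum_{I=\{c_1,\dots,c_\nu\},\ c_i\in C_i}y_{c_1}\cdots y_{c_\nu}\det V^{(2)}_I\det V^{(3)}_I .
\end{equation}

\begin{lemma}\label{lem:deg}
Let $K$ be non-free. There are a sequence $\ba$ of length $N\le3|C|$ and measures $L_1,\dots,L_N$, depending on a small parameter $\eta\ne0$, such that
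\[
\lim_{\eta\to0}\Phi_\ba(L_1,\dots,L_N)=Z(y).
\]
For $i\le\nu$ the weights of $L_i$ are linear in $(y_c)_{c\in C_i}$. All points, and all other weights, are independent of $y$. Each measure has at most $|C|$ points. The points and weights are rational functions of $\eta$, of degree bounded by a polynomial in $|C|$ that depends only on $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: local coordinates.} Take $\pi_p=(b_p,\gamma_p)$ and $\sigma_p$ from Lemma \ref{lem:triple}, and put $m_{pq}=m(\pi_p,\pi_q)$. Realize the algebraic functions $\gamma_p(\xi)$ on a small disc $\mathbb D$ about a generic point. There they are holomorphic, injective and nowhere zero.

Let $P$ be an irreducible factor of the numerator or denominator of $\phi_{b_pb_q}$. If $P(\gamma_p,\gamma_q)\ne0$ in $\K$, then $P(\gamma_p(\xi),\gamma_q(\xi'))$ has no zeros on $\mathbb D^2$. Otherwise $P_v(\gamma_p,\gamma_q)\gamma_q'\ne0$ in $\K$, and this function is $\xi-\xi'$ times a function without zeros. Hence, for all $p,q$,
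\begin{equation}\label{local}
\phi_{b_pb_q}(\gamma_p(\xi),\gamma_q(\xi'))=(\xi-\xi')^{m_{pq}}U_{pq}(\xi,\xi'),
\end{equation}
with $U_{pq}$ holomorphic and nowhere zero. The denominator of $\phi_{b_pb_q}$ vanishes only if $\xi=\xi'$ and $m_{pq}<0$.

Fix distinct $\zeta_1,\dots,\zeta_\nu\in\mathbb D$, and let $\kappa=1+\binom{3\nu}2\max_{p,q}|m_{pq}|$. Order the \emph{sites} $e=(p,c)\in\{1,2,3\}\times C$ lexicographically. For $c\in C_i$, let $z_e$ be the Taylor polynomial of degree $\kappa$ in $\eta$ of $\gamma_p(\zeta_i+c\eta+p\eta^\kappa)$. Then
\[
z_e=\gamma_p\big(\zeta_i+c\eta+p\eta^\kappa+O(\eta^{\kappa+1})\big).
\]
For $e=(p,c)<e'=(q,c')$ write $\phi_{ee'}=\phi_{e'e}=\phi_{b_pb_q}(z_e,z_{e'})$. By (\ref{local}) this is finite and nonzero for small $\eta\ne0$. Its order in $\eta$ is
\begin{equation}\label{orders}
\begin{cases}\kappa m_{pq},&c=c',\\ m_{pq},&c\ne c'\text{ in the same interval},\\0,&\text{otherwise}.\end{cases}
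\end{equation}

\emph{Step 2: the measures.} Let $V^{(1)}$ be the matrix whose $i$th row has entries $y_c$ for $c\in C_i$ and zeros elsewhere. If $\sigma_p=1$, put $W^{(p)}=V^{(p)}$. If $\sigma_p=-1$, let $W^{(p)}$ be a matrix with $|C|-\nu$ rows such that $\det W^{(p)}_{C\setminus I}$ is a fixed nonzero multiple of $\det V^{(p)}_I$ for all $|I|=\nu$. To obtain it, take a basis of the kernel of $V^{(p)}$ as rows and multiply column $c$ by $(-1)^c$; the property is the classical relation between complementary minors.

For $e=(p,c)$ put $o_e=(1-\sigma_p)/2$ and $\lambda_e=\prod_{e'\ne e}\phi_{ee'}^{-o_{e'}}$. List the rows of $W^{(1)},W^{(2)},W^{(3)}$ in this order. To the $i$th row of $W^{(p)}$ assign the component $b_p$ and the measure
\[
\sum_{c\in C}W^{(p)}_{ic}\lambda_{(p,c)}\,\delta_{z_{(p,c)}} .
\]
This defines $\ba$ and $L_1,\dots,L_N$. Skew-symmetry gives
\[
\Phi_\ba(L_1,\dots,L_N)=\sum_{S_1,S_2,S_3}\ \prod_p\det W^{(p)}_{S_p}\ \prod_{e<e'}\phi_{ee'}^{\,n_en_{e'}-n_eo_{e'}-o_en_{e'}} .
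\]
Here $S_p\subset C$ has as many elements as $W^{(p)}$ has rows, and $n_{(p,c)}$ is $1$ if $c\in S_p$ and $0$ otherwise.

Put $I_p=S_p$ if $\sigma_p=1$, and $I_p=C\setminus S_p$ if $\sigma_p=-1$. Then $n_{(p,c)}-o_{(p,c)}$ equals $\sigma_p$ for $c\in I_p$ and vanishes otherwise. The exponent above is $(n_e-o_e)(n_{e'}-o_{e'})-o_eo_{e'}$. Therefore
\begin{equation}\label{sum}
\Phi_\ba(L_1,\dots,L_N)=\Theta(\eta)\sum_{|I_1|=|I_2|=|I_3|=\nu}\Psi(I_1,I_2,I_3)\prod_p\det V^{(p)}_{I_p},
\end{equation}
where $\Theta$ is a nonzero constant times $\prod_{e<e'}\phi_{ee'}^{-o_eo_{e'}}$, and
\[
\Psi(I_1,I_2,I_3)=\prod_{\substack{(p,c)<(q,c')\\ c\in I_p,\ c'\in I_q}}\phi_{(p,c)(q,c')}^{\,\sigma_p\sigma_q}.
\]

\emph{Step 3: the limit.} Only sets $I_1=\{c_1,\dots,c_\nu\}$ with $c_i\in C_i$ contribute to (\ref{sum}), and for them $\det V^{(1)}_{I_1}=y_{c_1}\cdots y_{c_\nu}$. By (\ref{orders}), the order of $\Psi$ is
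\[
\kappa\sum_{p<q}\mu_{pq}|I_p\cap I_q|+r,\qquad|r|<\kappa,
\]
and $r=0$ when $I_1=I_2=I_3$. The integers $d_{pq}=\nu-|I_p\cap I_q|$ satisfy $d_{23}\le d_{12}+d_{13}$. So (\ref{mu}) gives
\[
\sum_{p<q}\mu_{pq}|I_p\cap I_q|-\nu\sum_{p<q}\mu_{pq}=|\mu_{12}|d_{12}+|\mu_{13}|d_{13}-\mu_{23}d_{23}\ \ge\ d_{12}+d_{13}.
\]
Hence the terms with $I_1=I_2=I_3$ have order $\kappa'=\kappa\nu\sum_{p<q}\mu_{pq}$, and all other terms have larger order.

For such a term, consider a pair of sites $(p,c_i)<(q,c_j)$. By (\ref{local}), the leading coefficient of its factor is the $\sigma_p\sigma_q$th power of
\[
(\zeta_i-\zeta_j)^{m_{pq}}U_{pq}(\zeta_i,\zeta_j)\quad(i\ne j),\qquad (p-q)^{m_{pq}}U_{pq}(\zeta_i,\zeta_i)\quad(i=j).
\]
These numbers, and the order of the sites, do not depend on the choice of the $c_i$. So all these terms have the same leading coefficient $\Psi_0\ne0$. Dividing $L_1$ by $\Theta(\eta)\Psi_0\eta^{\kappa'}$ gives the stated limit. The degree bounds hold because $\kappa=O(\nu^2)$ and each weight involves $O(|C|^2)$ factors $\phi_{ee'}^{\pm1}$.
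\end{proof}

\subsection{Lower bounds for the polynomial tau-functions}
For $z\in\C^*$ let $A^D_z(u)=\sum_{|l|\le D}z^lu^{-l}$. If $\Phi_\ba=\sum_\alpha\Phi_\alpha u^\alpha$, then
\begin{equation}\label{trunc}
T_\ba(A^D_{z_1},\dots,A^D_{z_N})\big|_{t=0}=\sum_{\alpha:\ |\alpha_i|\le D}\Phi_\alpha z^\alpha .
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that $T_{\ba'}$ has a Pfaffian form of width $d$ with $R$ terms, and let $\ba$ be a rearrangement of a subsequence of $\ba'$. Let $\mathcal I,\mathcal J$ be disjoint sets of positions of $\ba$. Let $L_i$ run through a list of $\omega$ measures for $i\in\mathcal I$, run through any finite list for $i\in\mathcal J$, and be fixed otherwise. Arrange the values $\Phi_\ba(L_1,\dots,L_N)$ in a matrix, with rows indexed by the choices in $\mathcal I$ and columns by the choices in $\mathcal J$. Its rank is at most
\[
R\,2^{d|\mathcal I|+1}\,\omega^{d|\mathcal J|}.
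\]
\end{lemma}

\begin{proof}
We first prove the bound for $T_{\ba'}|_{t=0}$, with lists of Laurent polynomials in place of measures. It suffices to treat one Pfaffian $\Pf P$. Let $J_1$ and $J_2$ be the sets of indices attached to $\mathcal I$ and $\mathcal J$, and let $J_0$ be the remaining indices. If $|J_0|$ is odd, move one of its elements to $J_1$. Then $|J_1|\le d|\mathcal I|+1$ and $|J_2|\le d|\mathcal J|$.

The block $P_0$ of $P$ on $J_0$ is constant. Upper bounds on rank pass to limits, so we may perturb $P_0$ and assume it invertible. Then $\Pf P=\pm\Pf P_0\cdot\Pf P'$, where $P'$ is the Schur complement on $J_1\cup J_2$. The entry
\[
P'_{\alpha\beta}=P_{\alpha\beta}+P_{\alpha,J_0}P_0^{-1}P_{\beta,J_0}^T
\]
still depends only on the choices at the positions to which $\alpha$ and $\beta$ are attached.

Expand $\Pf P'$ over perfect matchings, and group them by the set $S\subset J_1$ of indices matched into $J_2$. Then $|S|\le|J_2|$. The group belonging to $S$ sums to $\pm\Pf(P'|_{J_1\setminus S})\,Q_S$, where $Q_S$ is the Pfaffian of $P'|_{S\cup J_2}$ with its $S\times S$ block set to zero. The first factor depends only on the row of our matrix. The second involves at most $|S|$ positions of $\mathcal I$, so it has at most $\omega^{|S|}$ distinct rows. Summing over the at most $2^{|J_1|}$ sets $S$ proves the bound.

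Next consider measures for $\ba'$, and regard the points used at each position as independent variables. On a nonempty open set of these variables, all coordinates (\ref{w}) are so small that the series for $\Phi_{\ba'}$ converges absolutely. Replace each $\delta_z$ by $A^D_z$ and let $D\to\infty$. By (\ref{trunc}), the bound holds on this open set, for all weights. The minors of the matrix are rational functions of the points, so the bound holds wherever the entries are defined.

Finally, place a single point mass at each position of $\ba'$ outside $\ba$. For generic points, this multiplies $\Phi_\ba$ by a nonzero constant and by nonzero factors in one variable each, which can be absorbed in the weights. So the bound holds for $\Phi_\ba$ at generic points, and hence wherever the entries are defined.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $K$ be a non-free kernel.
\begin{itemize}
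\item[1)] For each $d\ge1$ there is $c>0$, depending only on $d$, with the following property. If every component occurs at least $M$ times in $\ba'$, then every Pfaffian form of $T_{\ba'}$ of width $d$ has at least $2^{\lfloor cM\rfloor-1}$ terms.
\item[2)] For each $\nu$ there are a sequence $\ba$ of length $N\le3\nu^2$, constants $\lambda_\rho$ and Laurent polynomials $A_i^{(\rho)}$, whose coefficients are affine linear in variables $y_{jk}$, such that
\[
\operatorname{per}\,[y_{jk}]_{1\le j,k\le\nu}=\sum_\rho\lambda_\rho\,T_\ba\big(A^{(\rho)}_1,\dots,A^{(\rho)}_N\big)\big|_{t=0}.
\]
The number of terms and the exponents in the $A^{(\rho)}_i$ are bounded by a polynomial in $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Put $\ell=d+1$ and $\omega=2^{d\ell+1}$. Consider the rooted tree whose vertices are the words of length at most $\ell$ in $\omega$ letters, and let $\nu_0$ be its number of vertices. We choose the data in (\ref{Z}) with $\nu=\nu_0$, taking directed edges as the elements of $C$:
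\begin{itemize}
\item for $i\le\ell$, $C_i$ consists of the edges from words of length $i-1$ to their children;
\item $C_{\ell+1}$ consists of one edge from each leaf to the root;
\item each remaining $C_i$ is a separate copy of the set of loops at all vertices.
\end{itemize}
Then $|C|\le\nu_0^2$. Index the rows of $V^{(2)}$ and $V^{(3)}$ by the vertices. The column of an edge is the unit vector of its tail in $V^{(2)}$, and of its head in $V^{(3)}$. Both matrices have rank $\nu_0$ because of the loops.

The product $\det V_I^{(2)}\det V_I^{(3)}$ vanishes unless the edges of $I$ form a permutation of the vertices, and then it is the sign of that permutation. In this case the $\ell+1$ edges that are not loops form one cycle, from the root to a leaf and back.

For $i\le\ell$ and a letter $s_i$, let $y$ on $C_i$ be the indicator of the edges that append $s_i$. For a leaf $v$, let $y$ on $C_{\ell+1}$ be the indicator of the edge leaving $v$. Let $y=1$ on all loops. Then
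\[
Z(y)=(-1)^\ell(\nu_0-\ell-1)!\ \delta_{s_1\cdots s_\ell,\,v}.
\]

Now put $c=1/(3\nu_0^2)$ and $k=\lfloor cM\rfloor$; we may assume $k\ge1$. Take $k$ disjoint copies of these data, with block diagonal $V^{(2)},V^{(3)}$. Then $Z$ is the product of $k$ copies of the expression above. Let $\mathcal I$ be the $\ell k$ positions at which a letter is chosen, and $\mathcal J$ the $k$ positions at which a leaf is chosen. The matrix of values of $Z$ is a nonzero multiple of the identity of order $\omega^{\ell k}$.

Lemma \ref{lem:deg} gives a sequence $\ba$ of length at most $3k\nu_0^2\le M$, which is therefore a rearrangement of a subsequence of $\ba'$. For small $\eta$, the corresponding matrix of values of $\Phi_\ba$ is invertible. Lemma \ref{lem:rank} yields
\[
\omega^{\ell k}\le R\,2^{d\ell k+1}\omega^{dk}.
\]
Since $\ell-d=1$ and $\omega=2^{d\ell+1}$, this is $R\ge2^{k-1}$.

2) Take $C_j=\{(j,k):1\le k\le\nu\}$, and let column $(j,k)$ of $V^{(2)}=V^{(3)}$ be the $k$th unit vector. Then $Z(y)=\operatorname{per}[y_{jk}]$. Apply Lemma \ref{lem:deg}. Below, ``bounded'' means bounded by a polynomial in $\nu$, and ``fixed'' means independent of $y$.

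As a function of $\eta$, $\Phi_\ba(L_1,\dots,L_N)$ is rational with numerator and denominator of bounded degree. A fixed denominator is obtained by multiplying the denominators of all weights and of all $\phi_{a_ia_j}(z,z')$, where $z$ is a point of $L_i$ and $z'$ a point of $L_j$. By interpolation of the numerator, the value at $\eta=0$ is a fixed linear combination of a bounded number of values at small $\eta\ne0$.

Fix one such $\eta$. Replace each point $z$ of $L_i$ by $\theta^iz$, and call the resulting value $F(\theta)$. In the same way, $F=P/Q$ with $Q$ fixed, $Q(1)\ne0$ and $\deg P\le D$ for a bounded $D$. Each coordinate (\ref{w}) is now a constant multiple of $\theta$, so $F$ is regular at $\theta=0$. Since $P=QF$, the value $F(1)$ is a fixed linear combination of the Taylor coefficients of $F$ of order at most $D$.

A monomial of degree at most $D$ in the $w_j$ is a monomial $u^\alpha$ with all $|\alpha_i|\le D$. Let $F_D(\theta)$ be the value of $T_\ba|_{t=0}$ when each $\delta_z$ in $L_i$ is replaced by $A^D_{\theta^iz}$. By (\ref{trunc}), $F_D$ is a polynomial of degree at most $N^2D$ that agrees with $F$ modulo $\theta^{D+1}$. Its coefficients are fixed linear combinations of its values at $N^2D+1$ nonzero points. Combining the three linear combinations proves the claim.
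\end{proof}

\begin{corollary}\label{cor:main}
For a kernel $K$ the following are equivalent:
\begin{itemize}
\item[1)] $K$ is free;
\item[2)] condition (\ref{W}) holds;
\item[3)] every $T_\ba$ has a Pfaffian form of width $1$ with one term;
\item[4)] for some $d$, the $T_\ba$ have Pfaffian forms of width $d$ with $2^{o(N)}$ terms.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{prop:crit} gives 1)$\Leftrightarrow$2), and Theorem \ref{thm:free} gives 1)$\Rightarrow$3). The implication 3)$\Rightarrow$4) is trivial. Theorem \ref{thm:hard}, with every component occurring $N/n$ times, gives 4)$\Rightarrow$1).
\end{proof}

\begin{remark}\label{rem:VNP}
Part 2) of Theorem \ref{thm:hard} concerns formulas of any shape. Let $K$ be non-free, and regard $T_\ba|_{t=0}$ as a polynomial in the coefficients of Laurent polynomials with exponents in $[-D,D]$. If it had arithmetic circuits of size polynomial in $N$ and $D$, so would the permanent. Then $\mathrm{VP}=\mathrm{VNP}$ over $\C$, by Valiant's theorem that the permanent is $\mathrm{VNP}$-complete \cite{Valiant}. Determinants and Pfaffians have circuits of polynomial size \cite{MSV}. So, unless $\mathrm{VP}=\mathrm{VNP}$, there is no determinant or Pfaffian formula of polynomial order whose entries have circuits of polynomial size.
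\end{remark}

\section{Polynomial tau-functions of the SUC and OUC hierarchies}
We apply the preceding results to the hierarchies of Remark \ref{rem:SUC}, and add an explicit formula and an explicit bound.

Take $r$ variables $u_i$ in the first component and $s$ variables $v_j$ in the second. The function (\ref{T}) is the polynomial
\[
\Phi_{r,s}=\Delta(u)\Delta(v)\prod_{i,j}(1-u_iv_j),\qquad\Delta(u)=\prod_{i<j}(u_i-u_j)(1-u_iu_j).
\]
Denote its zero mode by $T_{r,s}(A_1,\dots,A_r;B_1,\dots,B_s)$. Fix distinct numbers $\alpha_1,\dots,\alpha_{r+s}$. For $S\subset\{1,\dots,r+s\}$ with $|S|=s$ put
\[
p_S(u)=\prod_{k\in S}(u-\alpha_k),\qquad q_S(v)=\prod_{l\notin S}(1-\alpha_lv).
\]

\begin{theorem}\label{thm:SUC}
\begin{itemize}
\item[1)] The polynomial tau-functions of the SUC and OUC hierarchies are exactly the nonzero polynomials
\begin{align*}
T_{r,s}=\sum_{|S|=s}\frac1{\prod_{l\notin S}p_S(\alpha_l)}&\det\big[\CT\,u^{r-j}(1+u^2)^{j-1}p_S(u)A_i(u)H_1(u)\big]_{1\le i,j\le r}\\
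\times&\det\big[\CT\,v^{s-j}(1+v^2)^{j-1}q_S(v)B_i(v)H_2(v)\big]_{1\le i,j\le s}.
\end{align*}
\item[2)] For each $d\ge1$, the least number of terms in a Pfaffian form of $T_{r,s}$ of width $d$ lies between $2^{\lfloor c\min(r,s)\rfloor-1}$ and $\binom{r+s}{r}$, where $c=c(d)>0$. The conclusions of Theorem \ref{thm:hard}, part 2), and of Remark \ref{rem:VNP} also hold.
\item[3)] Let $r\ge s\ge1$. Suppose that $T_{r,s}|_{t=0}$ is a sum of $R$ determinants of order $r+s$, whose rows are arbitrary functions of $A_1,\dots,A_r,B_1,\dots,B_s$, respectively. Then
\[
R\ge2^s\binom rs\binom{r+s}{s}^{-1}.
\]
In particular $R\ge2$ for $r\ge2s$, and $R>(4/3)^s$ for $r\ge3s$.
\end{itemize}
\end{theorem}

\begin{proof}
1) We use the symmetric interpolation of Chen and Louck \cite{CL}. The symmetric polynomials in $u_1,\dots,u_r$ of degree at most $s$ in each variable form a space of dimension $\binom{r+s}r$. It contains the polynomials $\prod_ip_S(u_i)$. Such a polynomial vanishes at the point $(\alpha_l)_{l\notin S'}$ exactly when $S\ne S'$. Hence they form a basis, and evaluation at these points gives
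\[
\prod_{i,j}(1-u_iv_j)=\sum_{|S|=s}\frac{\prod_ip_S(u_i)\prod_jq_S(v_j)}{\prod_{l\notin S}p_S(\alpha_l)}.
\]
The Vandermonde identity gives $\Delta(u)=\det[u_i^{r-j}(1+u_i^2)^{j-1}]_{1\le i,j\le r}$, and likewise for $\Delta(v)$. Take zero modes row by row and apply Theorem \ref{thm:all}.

2) The kernel corresponds to the matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so it is not free by Corollary \ref{cor:matrix}. The lower bounds follow from Theorem \ref{thm:hard}, and the upper bound from 1).

3) Since $\Phi_{r,s}$ is a polynomial, (\ref{trunc}) equals its value at the given points once $D$ is large. Arrange values of $\Phi_{r,s}$ in a matrix, with rows indexed by choices of $(u_1,\dots,u_s)$ and columns by choices of the other variables. By Laplace expansion along the first $s$ rows of each determinant, this matrix has rank at most $R\binom{r+s}s$.

Choose generic $z_1,\dots,z_r$. For each $s$-subset $J\subset\{1,\dots,r\}$ and signs $\epsilon\in\{\pm1\}^J$, take
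\begin{align*}
\text{the row}\quad&(u_1,\dots,u_s)=(z_j^{\epsilon_j})_{j\in J},\\
\text{the column}\quad&(u_{s+1},\dots,u_r)=(z_j)_{j\notin J},\quad(v_1,\dots,v_s)=(z_j^{\epsilon_j})_{j\in J}.
\end{align*}
Consider the entry in row $(J,\epsilon)$ and column $(J',\epsilon')$. If $J\ne J'$, two of the $u_i$ are equal or reciprocal, so $\Delta(u)=0$. If $J=J'$ and $\epsilon\ne\epsilon'$, some factor $1-u_iv_j$ vanishes. The diagonal entries are nonzero by genericity. So the rank is $2^s\binom rs$, which proves the bound. The bound equals $\prod_{j=0}^{s-1}\frac{2(r-j)}{r+s-j}$. Each factor exceeds $1$ if $r\ge2s$, and exceeds $4/3$ if $r\ge3s$.
\end{proof}

\begin{remark}
A single determinant with one row for each Laurent polynomial, as in the SKP and OKP formulas of \cite{LY}, is thus impossible already for $(r,s)=(2,1)$. The obstruction does not depend on the way the two sets of times are coupled: by Corollary \ref{cor:matrix}, the kernel with $K_{11}=K_{22}=1-uv$ and $K_{12}=(1-uv)^m$ is non-free for every integer $m\ne0$.
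\end{remark}

\section{Conclusions and discussions}
We have found all polynomial tau-functions of the KP and BKP hierarchies twisted by a rational kernel, and we have determined which of these hierarchies have determinant or Pfaffian formulas. The SKP, OKP, UC and BUC hierarchies have them because their kernels satisfy (\ref{W}). The SUC and OUC kernel does not. For these two hierarchies, the least number of terms of bounded width in $T_{r,r}$ is $2^{\Theta(r)}$.

Three questions remain. First, the constant $c$ in Theorem \ref{thm:hard} is small, and we do not know the exact growth rate. Second, our lower bounds concern the full family of polynomial tau-functions. They do not exclude special formulas for subfamilies, such as the symplectic universal characters themselves. Third, the proofs use the rationality of the kernel, so kernels on curves of higher genus and non-integer powers of $1-uv$ are not covered.

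\begin{thebibliography}{99}
\bibitem{Sato} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS Kokyuroku 439 (1981) 30--46.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations IV, Physica D 4 (1982) 343--365.
\bibitem{You} Y. You, Polynomial solutions of the BKP hierarchy and projective representations of symmetric groups, Adv. Ser. Math. Phys. 7 (1989) 449--464.
\bibitem{Tsuda} T. Tsuda, Universal characters and an extension of the KP hierarchy, Commun. Math. Phys. 248 (2004) 501--526.
\bibitem{Koike} K. Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, Adv. Math. 74 (1989) 57--86.
\bibitem{Ogawa} Y. Ogawa, Generalized Q-functions and UC hierarchy of B-type, Tokyo J. Math. 32 (2009) 350--380.
\bibitem{Baker} T. H. Baker, Vertex operator realization of symplectic and orthogonal $S$-functions, J. Phys. A 29 (1996) 3099--3117.
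\bibitem{JN} N. Jing and B. Nie, Vertex operators, Weyl determinant formulae and Littlewood duality, Ann. Comb. 19 (2015) 427--442.
\bibitem{HW} F. Huang and N. Wang, Generalized symplectic Schur functions and SUC hierarchy, J. Math. Phys. 61 (2020) 061508.
\bibitem{SWC} L. J. Shi, N. Wang and M. R. Chen, The orthogonal and symplectic Schur functions, vertex operators and integrable hierarchies, J. Nonlinear Math. Phys. 28 (2021) 292--302.
\bibitem{LWY} D. H. Li, F. Wang and Z. W. Yan, Quantum fields presentation and generating functions of symplectic Schur functions and symplectic universal characters, Chinese Phys. B (2022), DOI: 10.1088/1674-1056/ac4f57.
\bibitem{KL1} V. G. Kac and J. W. van de Leur, Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions, Jpn. J. Math. 13 (2018) 235--271.
\bibitem{KL2} V. G. Kac and J. W. van de Leur, Polynomial tau-functions of BKP and DKP hierarchies, J. Math. Phys. 60 (2019) 071702.
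\bibitem{KL3} V. G. Kac and J. W. van de Leur, The generalized Giambelli formula and polynomial KP and CKP tau-functions, arXiv:2211.17197.
\bibitem{KRL} V. G. Kac, N. Rozhkovskaya and J. W. van de Leur, Polynomial tau-functions of the KP, BKP, and the $s$-component KP hierarchies, J. Math. Phys. 62 (2021) 021702.
\bibitem{Li} C. Z. Li, Multi-component universal character hierarchy and its polynomial tau-functions, Physica D (2022), DOI: 10.1016/j.physd.2022.133166.
\bibitem{LY} D. H. Li and Z. W. Yan, Polynomial tau-functions of the symplectic KP, orthogonal KP and BUC hierarchies, arXiv:2202.08645.
\bibitem{SZ} M. Shimozono and M. Zabrocki, Deformed universal characters for classical and affine algebras, J. Algebra 299 (2006) 33--61.
\bibitem{NW} N. Nisan and A. Wigderson, Lower bounds on arithmetic circuits via partial derivatives, Comput. Complexity 6 (1997) 217--234.
\bibitem{LST} N. Limaye, S. Srinivasan and S. Tavenas, Superpolynomial lower bounds against low-depth algebraic circuits, Proc. 62nd IEEE FOCS (2021) 804--814.
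\bibitem{Gurvits} L. Gurvits, On the complexity of mixed discriminants and related problems, Lecture Notes in Comput. Sci. 3618 (2005) 447--458.
\bibitem{CLX} J.-Y. Cai, P. Lu and M. Xia, Holographic algorithms with matchgates capture precisely tractable planar \#CSP, SIAM J. Comput. 46 (2017) 853--889.
\bibitem{BF} E. L. Basor and P. J. Forrester, Formulas for the evaluation of Toeplitz determinants with rational generating functions, Math. Nachr. 170 (1994) 5--18.
\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Clarendon Press, Oxford (1995).
\bibitem{Valiant} L. G. Valiant, Completeness classes in algebra, Proc. 11th ACM STOC (1979) 249--261.
\bibitem{MSV} M. Mahajan, P. R. Subramanya and V. Vinay, The combinatorial approach yields an NC algorithm for computing Pfaffians, Discrete Appl. Math. 143 (2004) 1--16.
\bibitem{CL} W. Y. C. Chen and J. D. Louck, Interpolation for symmetric functions, Adv. Math. 117 (1996) 147--156.
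\end{thebibliography}
\end{document}
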